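# Higher-order probabilistic computations with recursion: Exact expressive power and the limits of program logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Programs over finite data are the standard setting for automatic verification. With unbounded recursion, their analysis remains decidable when they are higher-order but deterministic, or probabilistic but first-order. For programs that are both higher-order and probabilistic, Kobayashi, Dal Lago and Grellois asked whether the termination probability can at least be approximated.

We show that it cannot, and we determine what these programs compute. Already at order 2, their termination probabilities are exactly the lower semicomputable reals in $[0,1]$. A distribution on words is generated by such a program if and only if it is lower semicomputable, its support is a higher-order language, and its nonzero values have an inverse-elementary lower bound. A companion theorem for adversaries shows that stateless finite-data programs reproduce exactly every probabilistic Turing machine with a fixed query budget. Almost-sure termination is $\Pi^0_2$-complete, finite expected running time is $\Sigma^0_2$-complete, and no sound effective logic for upper bounds on probabilities is even approximately complete.

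## 1 Introduction

Guarantees in security and privacy are usually bounds on a probability or an expectation. Aguirre et al. [2021] give logics for such bounds in a monadic higher-order language, where an adversary is a program with access to an oracle. Their language has only bounded iteration, and they close by proposing unbounded recursion as an extension. Suitable models exist [Vákár et al. 2019], as do sound logics for recursive higher-order programs and adversaries [Aguirre et al. 2024; Li et al. 2026]. This leaves the question of how much any such logic can achieve.

With unbounded integers, the halting problem gives an immediate limit. Over finite data there is reason for optimism. Model checking is decidable for higher-order recursive programs [Ong 2006]. Termination probabilities of first-order recursive programs are algebraic numbers that can be compared effectively [Etessami and Yannakakis 2009].

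Kobayashi et al. [2020] combined the two features in *probabilistic higher-order recursion schemes* (PHORS). They proved that almost-sure termination is undecidable at order 2, and gave a sound procedure for upper bounds. Their reduction has no fixed gap, and they left open whether termination probabilities can be computed to arbitrary precision. Approximation would suffice for most verification tasks, since error bounds usually have some slack. We know of no earlier solution to this problem.

**Goals and technical outline.** We address three questions about recursive higher-order programs over finite data:

- Can their error probabilities be approximated, by an algorithm or by a logic?
- Which probabilities, distributions and adversaries do they define?
- How hard are their exact verification problems?

The construction has three steps. First, a suspended Boolean computation stores an integer in the logarithm of its odds. Rejection sampling adds stored integers exactly, and running the computation is a noisy test of the sign. If all stored integers are doubled at each step, the errors are summable, and a counter machine can be simulated with bounded error.

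Second, we make the probabilities exact. The simulated machine uses the recursion theorem to compute the error probabilities of its own simulation. It then chooses its outputs so that these errors cancel.

Third, we use these exact coins to replace the choices of an arbitrary program by choices with computable biases. The only restriction is a lower bound on the biases, and we show that a bound of this kind is necessary.

**Contributions.**

- We answer the approximation question negatively at order 2, the lowest possible order, and derive a limit on all effective program logics (Theorem 8 and Corollary 9).
- We characterize termination probabilities at every order from 2 on (Corollary 6), and the output distributions of finite-data programs (Theorem 7).
- We characterize the definable adversaries among those with regular support. This covers all adversaries with a fixed query budget (Theorem 5).
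- We show that the threshold and termination problems have the same degrees as for Turing-complete languages (Theorem 10).

## 2 Illustrative examples

**Arithmetic on coins.** Let $c$ and $d$ be Boolean computations. Run both, return the result if they agree, and start again otherwise. If $c$ and $d$ have odds $2^x:1$ and $2^y:1$, the new computation has odds $2^{x+y}:1$. A procedure can pass it to a recursive call without running it, so the update introduces no error. Errors arise only when a stored number is read.

**An adversary without memory.** Consider an oracle for a function on bitstrings of unbounded length, accessed one bit at a time. An adversary that looks for collisions naturally keeps a table. By Corollary 6, a single program with finite data types and an empty memory footprint acts like this adversary with probability $1-\varepsilon$. The bound is independent of the oracle and of the length of the interaction.

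**An uncomputable error probability.** Chaitin's halting probability is lower semicomputable. By Corollary 6, it is exactly the termination probability of a fixed order-2 program that uses only fair coins and finite data.

## 3 Language

We use a stateless, finite-data fragment of the language of Aguirre et al. [2021], extended with recursion. Our hardness results carry over to any language containing it.

**Syntax.** Fix finite sets $Q$ of queries, $A\neq\emptyset$ of answers and $R\ne\emptyset$ of results, with $Q\cap R=\emptyset$. Let $X,Y$ range over nonempty finite sets, and let $\mathbb B=\{\mathsf{tt},\mathsf{ff}\}$.
$$\tau::=\mathsf TX\mid\tau\to\tau\qquad t,u::=x\mid F\mid t\,u\mid\mathsf{unit}(v)\mid\mathsf{let}\ v=t\ \mathsf{in}\ u_v\mid\mathsf{flip}\mid\mathcal O(q)$$
Here $\mathsf{unit}(v):\mathsf TX$ for $v\in X$, $\mathsf{flip}:\mathsf T\mathbb B$, and $\mathcal O(q):\mathsf TA$ for $q\in Q$. A $\mathsf{let}$ has type $\mathsf TY$ and consists of a term $t:\mathsf TX$ and a finite family of terms $u_v:\mathsf TY$, for $v\in X$. When $X=\mathbb B$ we write it as $\mathsf{if}\ t\ \mathsf{then}\ u_{\mathsf{tt}}\ \mathsf{else}\ u_{\mathsf{ff}}$.

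A *program* is a finite set of well-typed, mutually recursive equations $F\,\bar x=t$ whose bodies have computation types, together with a closed main term of type $\mathsf TR$.

**Order.** Put $\mathrm{ord}(\mathsf TX)=1$ and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau))$. A program has order $n$ if all its procedures have types of order at most $n$. At order 2, every parameter is a computation.

**Evaluation.** Reduction takes place in contexts $E::=[\,]\mid\mathsf{let}\ v=E\ \mathsf{in}\ u_v$.

- A call unfolds to its body, with the arguments substituted unevaluated.
- The term $\mathsf{let}\ v=\mathsf{unit}(w)\ \mathsf{in}\ u_v$ reduces to $u_w$.
- The term $\mathsf{flip}$ returns a fair bit, and $\mathcal O(q)$ returns the oracle's answer.

Each run of an argument therefore uses fresh randomness.

**Behaviours.** Let $M=Q\cup R$ be the set of *moves*. A *position* is a word $h\in(QA)^*$, and $\|h\|$ is its number of queries. A *transcript* is a word $hm$ with $m\in M$. A *behaviour* is a map $\beta$ from transcripts to $[0,1]$ such that
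$$\sum_{m\in M}\beta(hm)\le\beta(h),$$
where $\beta(hqa)$ means $\beta(hq)$ and the empty position has value 1. Its *support* is the set of transcripts with positive value.

For a program, $\beta(hm)$ is the probability that, given the answers in $h$, it asks the queries in $h$ and then plays $m$. This determines its interaction with every stateful probabilistic oracle. The behaviour of a probabilistic oracle Turing machine is defined in the same way.

A real, or a real-valued function, is *lower semicomputable* if it is the pointwise limit of a computable nondecreasing rational sequence. Behaviours of programs and machines are lower semicomputable, by enumeration of finite runs. We write $\exp_0(x)=x$ and $\exp_{d+1}(x)=2^{\exp_d(x)}$.

**Schemes.** A *recursion scheme* is a finite set of simply typed applicative equations over one base type $o$ of order 0, with a start symbol of type $o$. Our schemes use a binary constant $\oplus$, a constant of arity $|A|$ for each $q\in Q$, and a nullary constant for each $r\in R$. Unfolding generates a possibly infinite tree, with a leaf $\bot$ wherever no constant is ever produced.

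Given a bias $p(v)$ for each $\oplus$-node $v$, the *walk* starts at the root and goes left at $v$ with probability $p(v)$. At a $q$-node it asks $q$ and follows the answer. At an $r$-node it returns $r$. With $Q=\emptyset$ and all biases $1/2$, a scheme is a PHORS.

The standard continuation-passing translation turns a program into a scheme. It sends $\mathsf TX$ to $o^X\to o$, $\mathsf{flip}$ to $\oplus$, and $\mathcal O(q)$ to $q$. It uses the equations
$$\mathit{Unit}_v\,\bar k=k_v,\qquad\mathit{Let}\ t\ (u_v)_v\ \bar k=t\,(u_v\,\bar k)_v,$$
and applies the main term to the constants in $R$. The fair walk has the behaviour of the program. Orders $n\ge2$ are preserved, and the length of a terminating run changes by at most a constant factor. Our lower bounds for programs thus apply to PHORS.

## 4 Computing with suspended coins

### 4.1 Registers

A closed term $c:\mathsf T\mathbb B$ *holds* $x\in\mathbb Z$ if it makes no oracle calls, terminates almost surely, and returns $\mathsf{tt}$ with probability $2^x/(1+2^x)$. We call such a term a *register*. Define
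$$\begin{aligned}
\mathit{Neg}\ c&=\mathsf{if}\ c\ \mathsf{then}\ \mathsf{unit}(\mathsf{ff})\ \mathsf{else}\ \mathsf{unit}(\mathsf{tt})\\
\mathit{One}&=\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ \mathsf{unit}(\mathsf{tt})\ \mathsf{else}\ \mathit{Neg}\ \mathit{One}\\
\mathit{Add}\ c\ d&=\mathsf{let}\ a=c\ \mathsf{in}\ \mathsf{let}\ b=d\ \mathsf{in}\ \begin{cases}\mathsf{unit}(a)&\text{if }a=b\\ \mathit{Add}\ c\ d&\text{otherwise.}\end{cases}
\end{aligned}$$

**Lemma 1.** *The terms $\mathsf{flip}$ and $\mathit{One}$ hold $0$ and $1$. If $c,d$ hold $x,y$, then $\mathit{Neg}\ c$ holds $-x$ and $\mathit{Add}\ c\ d$ holds $x+y$. If $x\ne0$, a run of $c$ returns the truth value of $x>0$ except with probability at most $2^{-|x|}$.*

*Proof.* $\mathit{One}$ terminates almost surely, and its bias satisfies $p=\frac12+\frac12(1-p)$, so $p=\frac23$. The rounds of $\mathit{Add}$ are independent, and each ends in agreement with the same positive probability. The two kinds of agreement have probabilities in the ratio $2^{x+y}:1$. The other claims follow from the definition. ∎

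From now on, an integer linear expression such as $2c-u$ denotes the corresponding term built from these procedures. In particular, $2c$ is $\mathit{Add}\ c\ c$.

### 4.2 Simulation with bounded error

A *counter machine* has finitely many labelled instructions of three kinds: halt with a Boolean output; increment a counter and jump; test a counter for zero, decrement it if it is nonzero, and jump accordingly. Algorithms compile effectively to such machines [Minsky 1967].

**Lemma 2.** *From a counter machine $\mathcal M$ one can compute an order-2 procedure $\mathit{Sim}$ with the following properties. Suppose that $u$ holds $e\ge1$ and that each $c_i$ holds $e\,n_i$, with $n_i\in\mathbb N$.*

1. *If $\mathcal M$ halts on $\bar n$ with output $b$, then $\mathit{Sim}\ u\ \bar c$ terminates almost surely and returns $b$ with probability at least $1-2^{-e}$.*
2. *Otherwise it terminates with probability at most $2^{-e}$.*
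3. *Its output distribution depends only on $\mathcal M,e,\bar n$. In case 1 it can be computed from these data to any precision.*

We call $e$ the *precision*.

*Proof.* For each label $l$, define a procedure with results in $\{\mathsf{tt},\mathsf{ff},\mathsf{abort}\}$ and one register $c_i$ per counter:
$$\mathit{Run}_l\ u\ \bar c=\mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ \mathsf{unit}(\mathsf{abort})\ \mathsf{else}\ I_l.$$
Let $\bar c^{\,\pm}$ be $\bar c$ with $c_i$ replaced by $c_i\pm u$, where $i$ is the counter used at $l$. The term $I_l$ is:

- $\mathsf{unit}(b)$, if the instruction halts with output $b$;
- $\mathit{Run}_{l'}\,(2u)\,(2\bar c^{\,+})$, if it increments and jumps to $l'$;
- $\mathsf{if}\ 2c_i-u\ \mathsf{then}\ \mathit{Run}_{l''}\,(2u)\,(2\bar c^{\,-})\ \mathsf{else}\ \mathit{Run}_{l'}\,(2u)\,(2\bar c)$, if it jumps to $l'$ on zero and otherwise decrements and jumps to $l''$.

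The procedure $\mathit{Try}\ u\ \bar c$ makes one *attempt*: it calls $\mathit{Run}$ at the initial label, with $\mathsf{flip}$ for the counters that are not inputs. It returns a Boolean result unchanged, and on $\mathsf{abort}$ it calls $\mathit{Try}\,(2u)\,(2\bar c)$. Put $\mathit{Sim}\ u\ \bar c=\mathit{Try}\,(4u)\,(4\bar c)$.

Consider instruction $t$ of attempt $j$, counting both from 0. On every run, $u$ then holds $e'=2^{t+j+2}e$, and each $c_i$ holds $e'n_i'$ for some integer $n_i'$. A tested register holds $e'(2n_i'-1)$, which has absolute value at least $e'$. Say that the test *errs* if its result disagrees with the sign of this number. By Lemma 1, the probability that any test ever errs is at most
$$\sum_{j,t\ge0}2^{-2^{t+j+2}e}\le\sum_{j,t\ge0}2^{-(e+t+j+2)}=2^{-e}.$$
Without errors, every attempt follows the computation of $\mathcal M$. This gives part 2 and the error bound in part 1.

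Every attempt ends almost surely, even after errors, because of the abort coin. If $\mathcal M$ halts after $N$ instructions, each attempt returns a Boolean with conditional probability at least $4^{-N}$. Hence $\mathit{Sim}$ terminates almost surely.

All branching probabilities depend only on the integers held, so for part 3 we may use canonical registers. Enumerating finite runs gives lower bounds for both outputs. In case 1 their sum tends to 1, so they also give converging upper bounds. ∎

### 4.3 Exact sampling

The next proof uses the geometric mixture of Keane and O'Brien [1994]. Here the terms of the mixture are noisy simulations of the very machine that selects them.

**Lemma 3.** *From algorithms for partial functions $e:\mathbb N\rightharpoonup\mathbb N$ and $p:\mathbb N\rightharpoonup\mathbb R$, the latter computed to any precision, one can compute an order-2 procedure $\mathit{Coin}$ with the following property. Suppose that*
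$$e(z)\ge3\quad\text{and}\quad2^{-e(z)}\le p(z)\le1-2^{-e(z)},$$
*and that $u,c$ hold $e(z)$ and $e(z)\,z$. Then $\mathit{Coin}\ u\ c$ terminates almost surely and returns $\mathsf{tt}$ with probability exactly $p(z)$.*

*Proof.* For a machine $\mathcal M$ with two inputs, let $q_s$ be the probability that its simulation returns $\mathsf{tt}$ on $(z,s)$ at precision $e(z)$. Put
$$x_0=p(z),\qquad x_{s+1}=(4x_s-q_s)/3.$$
Consider the algorithm that takes $\mathcal M,z,s$, computes a rational $y$ within $1/10$ of $x_s$, and outputs whether $y>1/2$. By Lemma 2(3), it halts provided that $\mathcal M$ halts on $(z,0),\dots,(z,s-1)$.

By Kleene's recursion theorem [Soare 1987], we can compute a machine $\mathcal M$ that runs this algorithm on its own code. By induction on $s$, this machine halts on every $(z,s)$, for each $z$ as in the statement.

Let $\varepsilon=2^{-e(z)}\le1/8$. We show by induction that $x_s\in[\varepsilon,1-\varepsilon]$. If $\mathcal M$ outputs $\mathsf{ff}$ on $(z,s)$, then $x_s\le3/5$ and $q_s\le\varepsilon\le x_s$. Therefore
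$$\varepsilon\le x_s\le x_{s+1}\le4/5\le1-\varepsilon.$$
If it outputs $\mathsf{tt}$, the same argument applies to $1-x_s$ and $1-q_s$.

Since $x_s=\frac14q_s+\frac34x_{s+1}$ and the $x_s$ are bounded,
$$p(z)=\sum_{s\ge0}\tfrac14\left(\tfrac34\right)^sq_s.$$
Let $\mathit{Loop}\ u\ c\ d$ call $\mathit{Sim}\ u\ c\ d$ with probability $1/4$, and $\mathit{Loop}\ u\ c\ (d+u)$ otherwise. Put $\mathit{Coin}\ u\ c=\mathit{Loop}\ u\ c\ \mathsf{flip}$. In round $s$ the register $d$ holds $e(z)\,s$, so the bias is the displayed sum. ∎

### 4.4 Reweighting a scheme

We write $|v|$ for the depth of a node $v$.

**Proposition 4.** *Consider a scheme and biases $p(v)$ for its $\oplus$-nodes, computable to any precision from the address of $v$. Suppose that $2^{-f(|v|)}\le p(v)\le1-2^{-f(|v|)}$.*

1. *If the scheme has order 0 and $f(j)=C^{j+1}$, then the walk has the behaviour of an order-2 program.*
2. *If $f=\exp_d$, then the walk has the behaviour of a program.*

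*In both cases the program can be computed from the data.*

*Proof.* Identify $A$ with $\{0,\dots,|A|-1\}$. Take an integer $K\ge\max(3,|A|)$, with $K\ge C$ in part 1. Code the address $i_1\dots i_j$ by the base-$K$ numeral $z=1i_1\dots i_j$. The program carries registers $u,c$ holding $e=K^{j+1}$ and $ez$. Initially both hold $K$. Take $\mathit{Coin}$ from Lemma 3.

Replace $o$ throughout the scheme by $\mathsf T\mathbb B\to\mathsf T\mathbb B\to\mathsf TR$, and $\eta$-expand the equations. Write $x\langle i\rangle$ for $x\,(Ku)\,(K^2c+iKu)$, which passes to $x$ the registers for child $i$. Interpret the constants by
$$\begin{aligned}
\oplus\ x_0\ x_1\ u\ c&=\mathsf{if}\ \mathit{Coin}\ u\ c\ \mathsf{then}\ x_0\langle0\rangle\ \mathsf{else}\ x_1\langle1\rangle\\
q\ (x_a)_a\ u\ c&=\mathsf{let}\ a=\mathcal O(q)\ \mathsf{in}\ x_a\langle a\rangle\\
r\ u\ c&=\mathsf{unit}(r).
\end{aligned}$$
Evaluation unfolds the scheme along one branch and uses the bias $p(v)$ at $v$. For an order-0 scheme, inlining these three definitions leaves only procedures of order at most 2. This proves part 1.

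For part 2 we raise the precision with Church numerals. Let $\sigma_0=\mathsf T\mathbb B$ and $\sigma_{i+1}=\sigma_i\to\sigma_i$. Let $\mathit{Tw}_i:\sigma_{i+2}$ be the numeral 2, and let $\mathit{Dbl}\ c=2c$.

Pass one more parameter $g:\sigma_{d+2}$ along with $u,c$. It starts as $\mathit{Tw}_d$ and becomes $\mathit{Tw}_{d+1}\,g$ at each child. At depth $j$ it is $\beta\eta$-equal to the numeral $2^{2^j}$. Conversion preserves distributions, so
$$H=g\ \mathit{Tw}_{d-1}\cdots\mathit{Tw}_0\ \mathit{Dbl}$$
multiplies the integer held by a register by $\exp_{d+3}(j)$. Apply Lemma 3 with precision $\exp_{d+3}(j)K^{j+1}\ge f(j)$, and call $\mathit{Coin}\,(Hu)\,(Hc)$ at $\oplus$-nodes. ∎

## 5 Expressive power

### 5.1 Adversaries

The support of a program's behaviour is decidable, by model checking, so programs cannot realize every lower semicomputable behaviour. For regular supports, the only further obstruction is the size of the nonzero probabilities.

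**Theorem 5.** *Let $\beta$ be a behaviour whose support is a regular language. Then $\beta$ is the behaviour of a program if and only if it is lower semicomputable and, for some $d$,*
$$\beta(hm)\ge2^{-\exp_d(\|h\|)}\quad\text{on its support.}$$
*If moreover $\beta(hm)\ge2^{-C^{\|h\|+1}}$ on the support, for an integer $C$, then order 2 suffices. That program can be computed from $C$, an automaton for the support, and an algorithm approximating $\beta$ from below.*

The proof is in Appendices A.1 and A.2. The conditional probabilities of $\beta$ need not be computable, so the walk has to wait at a position until more mass is enumerated below it.

**Corollary 6.**

1. *For each $n\ge2$, the termination probabilities of order-$n$ PHORS are exactly the lower semicomputable reals in $[0,1]$.*
2. *Every probabilistic oracle Turing machine making at most $k$ queries has exactly the behaviour of some order-2 program.*
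3. *Let $\beta$ be the behaviour of any probabilistic oracle Turing machine, and let $\upsilon(hm)=|M|^{-\|h\|-1}$. For rational $\varepsilon\in(0,1)$, one can compute an order-2 program with behaviour $(1-\varepsilon)\beta+\varepsilon\upsilon$.*

*Proof.* For part 1, take $Q=\emptyset$ and $|R|=1$. In parts 1 and 2 the support is finite, so it is regular and a suitable $C$ exists. In part 3 every transcript is in the support, and $\varepsilon\upsilon$ gives the lower bound. ∎

### 5.2 Output distributions

When $A$ and $R$ are singletons, a query just prints a letter of $Q$. The *output distribution* of a program assigns to $w\in Q^*$ the probability of printing $w$ and then returning. A *higher-order language* is the set of words spelled by the branches of a scheme's tree that end in the result. These are the languages of nondeterministic higher-order grammars. Here the characterization needs no regularity hypothesis.

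**Theorem 7.** *A subprobability distribution $\mu$ on $Q^*$ is the output distribution of a program if and only if:*

1. *$\mu$ is lower semicomputable;*
2. *its support is a higher-order language; and*
3. *for some $d$, $\mu(w)\ge2^{-\exp_d(|w|)}$ on its support.*

The proof is in Appendices A.1 and A.3.

## 6 Limits of program logics

In this section $Q=\emptyset$, and $P(t)$ is the termination probability of $t$.

**Theorem 8.** *Let $0<\varepsilon<1$. No algorithm distinguishes order-2 programs with $P(t)=1$ from those with $P(t)\le\varepsilon$. In particular, no algorithm approximates the termination probability of order-2 PHORS within a fixed additive error below $1/2$.*

*Proof.* Choose $e\ge1$ with $2^{-e}\le\varepsilon$. For a machine $\mathcal M$ without inputs, let $t_{\mathcal M}$ run its simulation at precision $e$ and then return $\mathsf{ff}$. By Lemma 2, $P(t_{\mathcal M})=1$ if $\mathcal M$ halts, and $P(t_{\mathcal M})\le\varepsilon$ otherwise. ∎

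Expectation logics, and union bound logics for partial correctness, express judgments of the form "$t$ returns $\mathsf{ff}$ with probability at most $\delta$", with $\delta$ rational. Call a logic *effective* if its derivable judgments of this form are recursively enumerable.

**Corollary 9.** *For every sound effective logic and every $\varepsilon>0$, some order-2 program returns $\mathsf{ff}$ with probability at most $\varepsilon$, yet the logic derives no bound $\delta<1$ for it.*

*Proof.* The machines $\mathcal M$ for which some $\delta<1$ is derivable for $t_{\mathcal M}$ form a recursively enumerable set. By soundness, none of them halts. The set of all nonhalting machines is not recursively enumerable, so one is missed. ∎

Whether $P(t)>0$ is decidable [Kobayashi et al. 2020]. The other standard problems are as hard as they are with unbounded integers.

**Theorem 10.** *Fix $n\ge2$ and a rational $r\in(0,1)$. For programs, and for PHORS, of order $n$:*

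1. *$P(t)>r$ is $\Sigma^0_1$-complete.*
2. *$P(t)=1$, $P(t)\ge r$ and $P(t)=P(t')$ are $\Pi^0_2$-complete.*
3. *Finiteness of the expected number of reduction steps is $\Sigma^0_2$-complete.*

*Proof.* The probability $P_N$ of termination within $N$ steps is a computable rational, and $P_N$ increases to $P(t)$. The expected number of steps is $\sum_N(1-P_N)$. These facts give the upper bounds.

Let $W_i$ be the $i$-th recursively enumerable set. Nonemptiness of $W_i$ is $\Sigma^0_1$-complete, and infiniteness is $\Pi^0_2$-complete [Soare 1987]. Theorem 5 is effective for lower semicomputable probabilities with a known positive lower bound.

For part 1, apply it to the real that is $r$ if $W_i=\emptyset$ and 1 otherwise. For part 2, apply it to $p_i=1-2^{-1-|W_i|}$ and to $rp_i$. We have $p_i\ge1/2$, with $p_i=1$ exactly when $W_i$ is infinite. Take $t'$ to return immediately. Hardness in part 3 is proved in Appendix B. ∎

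In particular, the total-correctness judgments "$t$ returns $\mathsf{tt}$ with probability at least $1-\delta$" have no sound and complete effective logic either.

## 7 Related work

***Higher-order probabilistic verification.*** The closest work is that of Kobayashi et al. [2020]. They already represent numbers by the probabilities of order-1 arguments, and use this to reduce Hilbert's tenth problem to almost-sure termination. That gives $\Pi^0_1$-hardness with no fixed gap. We add a gap, exact realization of probabilities, and matching degrees. For Turing-complete languages, these degrees were determined by Kaminski and Katoen [2015].

Li et al. [2022] and Dal Lago et al. [2026] obtain decidability by restricting the reuse of arguments. Our registers are reused without bound. Xiao and Sun [2026] prove undecidability of tree equivalence for deterministic schemes, which is a different problem.

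***Computation with small error.*** Freivalds [1981] compares counters by competitions between rare events. Condon and Lipton [1989] use this to check machine computations supplied by a prover. Soloveichik et al. [2008] simulate register machines with summable errors in chemical reaction networks, where reachability is decidable. Lemma 2 follows this general approach, with a different storage mechanism.

***Exact sampling.*** $\mathit{Add}$ is a variant of the rejection method of von Neumann [1951]. The recurrence in Lemma 3 comes from Keane and O'Brien [1994], and our contribution there is its self-referential use. Mossel and Peres [2005] study exact sampling by finite and pushdown automata, which gives rational and algebraic functions. Appendix A.2 adapts the realization of semimeasures by machines due to Zvonkin and Levin [1970]. In our setting every allowed transition must also keep a minimum probability.

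## 8 Concluding remarks

**Consequences for verification.** With recursion, neither finite data types nor an empty memory footprint restricts the behaviour of a query-bounded adversary compared with a Turing machine. An effective method that bounds probabilities from above with arbitrary precision must exclude the programs of Section 4, for example by limiting the reuse of arguments. Completeness relative to an undecidable assertion theory is not ruled out.

**What remains.** Our simulations are not efficient, so they say nothing about polynomial-time adversaries. Theorem 5 does not classify interactive behaviours with nonregular support. Theorem 7 treats all orders together and does not determine the least order needed for a given distribution.

## A Proofs of Section 5

### A.1 Necessity in Theorems 5 and 7

The *path* to a node not labelled $\bot$ is the word of labels and directions leading to it, followed by its own label. The next lemma is a standard finite-model argument.

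**Lemma 11.** *For every scheme there is $d$ with the following property. If a finite word automaton with $N$ states accepts some path of the scheme's tree, then it accepts the path to a node of depth at most $\exp_d(N)$.*

*Proof.* Unroll the equations $k$ times, starting from $\lambda\bar x.\bot$ and binding each round of definitions by $\lambda$-abstractions. This gives a simply typed term of size $O(k)$ whose subterms have order bounded independently of $k$. Its normal form $t_k$ is a finite tree, and the $t_k$ increase to the tree of the scheme.

Reduction lengths in the simply typed $\lambda$-calculus are bounded by a tower in the size of the term, whose height depends only on the order of its subterms [Beckmann 2001]. The size of $t_k$ is therefore bounded by a tower in $k$ of fixed height.

For a finite tree $t$, let $[t]$ be the set of states from which the automaton accepts some path of $t$. We have $[\bot]=\emptyset$, and at each constant $[t]$ is a monotone function of the values at the children. Interpret $o$ as the powerset of the states, the constants by these functions, and arrow types as monotone function spaces.

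By soundness of $\beta$-reduction, $[t_k]$ is the value of the start symbol in the $k$-th Kleene iterate of the equations. This iteration takes place in a finite lattice whose size $k_0$ is bounded by a tower in $N$ of fixed height. It is stationary from $k_0$ on. So if any $t_k$ has an accepted path, then $t_{k_0}$ has one. Composing the two bounds proves the lemma. ∎

Now translate a program into a scheme. The paths spelling a given transcript $hm$, with $\oplus$-nodes ignored, are recognized by an automaton with $\|h\|+2$ states. If $\beta(hm)>0$, Lemma 11 gives such a path of depth at most $\exp_d(\|h\|+2)$. The fair walk follows it with probability at least $2^{-\exp_d(\|h\|+2)}$. Increasing $d$ gives the lower bounds in both theorems.

Lower semicomputability was noted in Section 3. Condition 2 of Theorem 7 follows from the translation. ∎

### A.2 Sufficiency in Theorem 5

Write $\ell=\|h\|$. Suppose that $\beta(hm)\ge2^{-f(\ell)}$ on the support, where $f$ is $\exp_d$ or $\ell\mapsto C^{\ell+1}$.

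**Approximating behaviours.** Put $b_0(hm)=2^{-f(\ell)}|M|^{-\ell-1}$ on the support, and $b_0(hm)=0$ elsewhere. Since $f$ is nondecreasing, $b_0$ is a behaviour, and $b_0\le\beta$. Choose computable rational approximations $a_n$ increasing to $\beta$, with $a_n\ge b_0$.

For $n\ge1$, define by recursion on $n$ and $\ell$
$$b_n(hm)=b_{n-1}(hm)+\theta\,\bigl(a_n(hm)-b_{n-1}(hm)\bigr).$$
Here $\theta\in[0,1]$ is common to all $m$ and is the largest value for which $\sum_mb_n(hm)\le b_n(h)$. The value 0 is admissible because $b_{n-1}(h)\le b_n(h)$.

The $b_n$ are computable rational behaviours with $b_{n-1}\le b_n\le a_n$, and
$$\sum_mb_n(hm)=\min\Bigl(b_n(h),\ \sum_ma_n(hm)\Bigr).$$
By induction on $\ell$, the right side tends to $\sum_m\beta(hm)$. Since $b_n\le\beta$, it follows that $b_n\to\beta$.

**Creating slack.** Let $\rho_n=1-2^{-n-1}$ and $\gamma_n(hm)=\rho_n^{\ell+1}b_n(hm)$. Thus $\gamma_n(h)=\rho_n^{\ell}b_n(h)$, and $\gamma_n\to\beta$. Set $\gamma_{-1}=0$ everywhere, including at the empty position. Put
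$$\eta(\ell,n)=2^{-f(\ell)-n}(2|M|)^{-\ell-1}.$$
For $hm$ in the support, and for $h$ with $\beta(h)>0$, respectively,
$$\begin{aligned}
\gamma_n(hm)-\gamma_{n-1}(hm)&\ge(\rho_n-\rho_{n-1})\,\rho_n^{\ell}\,b_0(hm)\ge\eta(\ell,n),\\
\gamma_n(h)-\sum_m\gamma_n(hm)&\ge(1-\rho_n)\,\rho_n^{\ell}\,b_0(h)\ge\eta(\ell,n).
\end{aligned}\tag{1}$$

**A process with behaviour $\beta$.** Its states are pairs $(h,n)$ with $\beta(h)>0$. It starts at the empty position with $n=0$. Let
$$\pi(h,n)=\gamma_n(h)-\sum_m\gamma_{n-1}(hm)\in(0,1].$$
At $(h,n)$ it plays $m$ with probability $(\gamma_n(hm)-\gamma_{n-1}(hm))/\pi(h,n)$. After a query $q$ with answer $a$ it moves to $(hqa,n)$. With the remaining probability it *waits*, moving to $(h,n+1)$. By (1), waiting and each move in the support have probability at least $\eta(\ell,n)$. All other moves have probability 0.

Given the answers in $h$, the process visits $(h,n)$ with probability $\pi(h,n)$. Indeed, by induction on $\ell+n$, it arrives there from the previous position (or by starting there) with probability $\gamma_n(h)-\gamma_{n-1}(h)$. It arrives by waiting with probability $\gamma_{n-1}(h)-\sum_m\gamma_{n-1}(hm)$. These two terms sum to $\pi(h,n)$.

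Hence the process produces $hm$ with probability
$$\sum_n\bigl(\gamma_n(hm)-\gamma_{n-1}(hm)\bigr)=\beta(hm).$$

**Implementation.** Take a deterministic automaton for the support. For each state $s$, let $m_1,\dots,m_k$ be the moves that lead from $s$ to acceptance. Define the order-0 equation
$$F_s=t_1\oplus(t_2\oplus\cdots(t_k\oplus F_s)\cdots).$$
Here $t_i=r$ if $m_i=r$, and $t_i=q\,(F_{s\cdot qa})_a$ if $m_i=q$. For $k=0$ the equation is $F_s=F_s$. The start symbol corresponds to the initial state.

The address of a $\oplus$-node determines the position $h$, the number $n$ of waits so far, and an index $i$. Its depth $j$ is at least $\ell+n$. Give it the probability that the process plays $m_i$ at $(h,n)$, conditioned on not playing $m_1,\dots,m_{i-1}$. The walk then has behaviour $\beta$.

Each bias lies in $[\eta(\ell,n),1-\eta(\ell,n)]$, since both $m_i$ and waiting remain possible. Finally,
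$$\log_2\bigl(1/\eta(\ell,n)\bigr)\le f(j)+2|M|(j+1).$$
This is at most $(C+2|M|)^{j+1}$ in the order-2 case, and at most $\exp_{d'}(j)$ for some $d'$ in general. Proposition 4 applies, and every step is effective. ∎

### A.3 Sufficiency in Theorem 7

The case $\mu=0$ is immediate. Otherwise let $L\neq\emptyset$ be the support, and take a scheme for $L$.

**Removing dead branches.** We use logical reflection [Broadbent et al. 2010]: given a scheme and a monadic second-order property of nodes, there is a scheme generating the same tree with the nodes satisfying the property marked.

First guard every equation by a dummy unary constant, so that the tree has no $\bot$. Mark each $\oplus$-node according to which of its two subtrees contain a result. Where exactly one does, replace $\oplus$ by the projection onto that subtree. Then replace the dummy by the identity. The language is unchanged, and every subtree now contains a result.

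If $S$ is the start symbol, add a new start symbol with equation $S'=S\oplus S'$. Its tree is computable and has no $\bot$. It consists of a spine $s_0,s_1,\dots$, with a copy $T_n$ of the previous tree as the left child of $s_n$.

**Reserving mass for every node.** Let $\lambda(v)$ be the first leaf in breadth-first order in the subtree at $v$. Apply Lemma 11 to an automaton that follows the address of $v$ and then looks for a result. This gives $d_1$ with $|\lambda(v)|\le\exp_{d_1}(|v|)$ for all $v$.

For each node $v$, place on $\lambda(v)$ the mass $\varepsilon(|v|)$, where
$$\varepsilon(j)=4^{-j-1}\,2^{-\exp_{d+d_1}(j)}.$$
If $\lambda(v)$ spells $w$, this mass is at most $4^{-|v|-1}\mu(w)$, by condition 3. There are at most $2^j$ nodes at depth $j$. So the total mass $\theta(w)$ placed on leaves spelling $w$ is at most $\mu(w)/2$. The same geometric bound shows that $\theta$ is computable, as is the reserved mass in any given subtree.

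**Placing the rest.** The function $\mu-\theta$ is nonnegative and lower semicomputable. Listing the increments of its approximations, padded with zeros, gives a computable sequence of words $w_n\in L$ and rationals $r_n\ge0$ such that
$$\sum_{n:\,w_n=w}r_n=\mu(w)-\theta(w).$$
Place $r_n$ on a leaf of $T_n$ that spells $w_n$, found by search. The leaves spelling $w$ now carry total mass $\mu(w)$.

For $v$ off the spine, let $\Phi(v)$ be the mass in the subtree at $v$. Let $\Phi(s_n)$ be 1 minus the mass in $T_0,\dots,T_{n-1}$. These reals are uniformly computable, since each $T_n$ receives only one of the $r_n$. At each inner node, $\Phi$ is the sum of its values at the children. Since the total mass is at most 1, we have $\varepsilon(|v|)\le\Phi(v)\le1$ for every $v$.

Give a $\oplus$-node $v$ with left child $v_0$ the bias $\Phi(v_0)/\Phi(v)$. It lies in $[\varepsilon(|v|+1),1-\varepsilon(|v|+1)]$, so Proposition 4(2) applies. The walk reaches each node $v$ with probability $\Phi(v)$, and therefore has output distribution $\mu$. ∎

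## B Proofs of Section 6

It remains to prove hardness in Theorem 10(3). From $i$, construct a counter machine that starts with zero counters, never halts, and visits a distinguished label infinitely often exactly when $W_i$ is infinite. Call $s$ *marked* if the machine is at that label after $s$ instructions. We build an order-2 program with finite expected running time exactly when only finitely many $s$ are marked.

**The cost of registers.** By *cost* we mean the expected number of reduction steps. If $c,d$ hold $x,y$, then
$$\mathrm{cost}(\mathit{Add}\ c\ d)\le\bigl(\mathrm{cost}(c)+\mathrm{cost}(d)+3\bigr)/\alpha,$$
where $\alpha$ is the probability of agreement. We always have $\alpha\ge2^{-1-|y|}$, and $\alpha\ge1/2$ if $x,y\ge0$.

By induction, a term of depth $k$ built from $\mathsf{flip}$ and $\mathit{One}$ by $\mathit{Add}$ and $\mathit{Neg}$ holds an integer of absolute value at most $2^k$ and has cost $2^{O(2^k)}$. If it is built without $\mathit{Neg}$, its cost is $2^{O(k)}$.

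**A timed probe.** For $s\ge1$, the subroutine $\mathit{Probe}$ simulates the machine as $\mathit{Run}$ does, with initial precision $2^s$ and no abort coin. Before instruction $t=0,1,\dots$, it runs a *clock* $a-b$. The registers $a$ and $b$ hold $2\cdot16^{s+t}$ and $256^s$, and are built without $\mathit{Neg}$ at depth $O(s+t)$. If the clock returns $\mathsf{tt}$, the probe stops and returns whether the current label is the distinguished one.

The clock holds at most $-256^s/2$ for $t<s$, and at least $16^{s+t}$ for $t\ge s$. The probe therefore reports correctly whether $s$ is marked, except with probability at most
$$2^{1-2^s}+(s+1)\,2^{-256^s/2}\le2^{2-2^s}.$$

The initial precision register has depth $s$, and each instruction adds at most 3 to the depth of the registers. So the test in instruction $t$ has depth at most $3(s+t)$ and cost $2^{O(8^{s+t})}$. The clock before instruction $t$ costs $2^{256^s+O(s+t)}$.

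For $t\ge s$, instruction $t$ and the following clock are reached with probability at most $2^{-16^{s+t}}$. Summing over $t$, the probe costs $2^{O(256^s)}$.

**The program.** Let $G_s=\sum_{j=1}^s512^j$. Stage $s=1,2,\dots$ does the following:

1. Run a register holding $512^s$. If it returns $\mathsf{tt}$, terminate.
2. Call the probe for $s$.
3. If the probe returns $\mathsf{tt}$, run a register holding $G_s$ repeatedly until it returns $\mathsf{ff}$.
4. Go to stage $s+1$.

The registers for $2^s,16^s,256^s,512^s$ and $G_s$ are parameters, updated between stages without $\mathit{Neg}$. They have depth $O(s)$, and the program has order 2.

Item 2 of stage $s$ is reached with probability
$$\pi_s=\prod_{j=1}^s\bigl(1+2^{512^j}\bigr)^{-1}\in\bigl[2^{-G_s-1},\,2^{-G_s}\bigr].$$
Since $G_s\ge512^s$, items 1, 2 and 4 make a finite total contribution to the cost.

The loop in item 3 has $1+2^{G_s}$ iterations in expectation, each of cost between 1 and $2^{O(s)}$. Let $\kappa_s$ be the probability that the probe returns $\mathsf{tt}$. The contribution of item 3 at stage $s$ then lies between $\kappa_s/2$ and $\kappa_s2^{O(s)}$.

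For a marked $s\ge2$ we have $\kappa_s\ge3/4$. For an unmarked $s$ we have $\kappa_s\le2^{2-2^s}$, and these contributions are summable. The total cost is therefore finite exactly when only finitely many $s$ are marked, that is, when $W_i$ is finite. ∎
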